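\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs,enumerate,fullpage,indentfirst}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teor]{Remark}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\He}{\mathscr{H}}
\newcommand{\ent}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\gG}{\mathtt{G}}
\newcommand{\gH}{\mathtt{H}}
\numberwithin{equation}{section}

\begin{document}
\title{Generators and relations for the integral Hecke algebra of a Moy--Prasad subgroup of a reductive $p$-adic group}
\author{Claude}
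\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Let $G$ be a connected reductive group over a non-archimedean locally compact field and let $J=G_{x,r}$ be a Moy--Prasad subgroup of positive depth, for instance the pro-$p$-radical of any parahoric subgroup.
We give a finite presentation of the Hecke $\Z$-algebra $\He(G,J)$.
When $x$ is special and $J$ is a principal congruence subgroup, we give a presentation which is minimal.
For $GL_m(D)$ we write it in closed form at every level. At the first level it replaces the $2^m-m-1$ main relations of Chinello's presentation by $\binom{m+1}{3}$ quadratic ones, and this number cannot be lowered.
\end{abstract}

\section*{Introduction}
Let $F$ be a non-archimedean locally compact field of residue characteristic $p$ and let $G$ be the group of $F$-points of a connected reductive $F$-group.
We fix a point $x$ of the reduced Bruhat--Tits building of $G$, with stabilizer $K$, and a Moy--Prasad subgroup $J=G_{x,r}$ of positive depth.
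The value $r=0+$ is allowed, and gives the pro-$p$-radical of an arbitrary parahoric subgroup.

\smallskip
Chinello \cite{Chi} found a presentation of the Hecke $\Z$-algebra $\He(G,J)$ when $G=GL_m(D)$ for a division algebra $D$, the point $x$ is a vertex and $r=0+$.
Our aim is to remove these three restrictions.
We define an algebra by generators and relations in definition \ref{defA} and identify it with $\He(G,J)$ in corollary \ref{coriso}. Theorem \ref{thmfinite} puts the result in finite form.
It says that $\He(G,J)$ is generated by the group $K/J$ and by the double cosets of finitely many elements, which do not depend on $r$. Apart from the relations describing the action of $K/J$, one needs only those which expand a product of \emph{two} generators.
In particular $\He(G,J)$ is a finitely presented ring for all $G$, $x$ and $r>0$. By base change the presentation holds over every commutative ring, including fields of characteristic $p$.

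\smallskip
When $x$ is special one can take one generator for each indecomposable dominant translation (theorem \ref{thmspecial}). If moreover $r=e+$ with $e\in\N$, neither the number of these generators nor the number of relations among them can be lowered (theorem \ref{thmmin}).
For $G=GL_m(D)$ and $J$ the principal congruence subgroup of any level $n\geq1$, the main relations are
\[\bt_i\,\f_w\,\bt_j=q^{(i-a)(j-a)}\,\bt_a\bt_b\sum_u\f_{uw}\qquad(0\leq a<i,j<b\leq m,\quad a+b=i+j),\]
where $w$ exchanges two blocks and $u$ runs through an explicit finite unipotent group (theorem \ref{thmGL}).
There are $\binom{m+1}{3}$ of them. For $n=1$ they replace relation 9 of \cite{Chi}, which has $2^m-m-1$ non-trivial instances, of unbounded degree as $m$ grows.

\smallskip
Besides \cite{Chi}, the integral presentations known to us concern an Iwahori subgroup $I$ and its filtration.
They are due to Iwahori and Matsumoto \cite{IM} for $I$ and to Vign\'eras \cite{Vig} for its pro-$p$-radical. For the congruence subgroups $I_n$ they are due to Howe \cite{Howe}, to Ganapathy and He \cite{GH} and to Ganapathy \cite{Gan}.
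They do not give the case of $J$: if $I_n\subset J$, the idempotent which cuts $\He(G,J)$ out of $\He(G,I_n)$ requires division by $[J:I_n]$, a power of $p$.
Over $\mathbb C$, and over $\Z_\ell$ with $\ell\neq p$, Hecke algebras are finite over a finitely generated centre by Bernstein \cite{Bern} and by Dat, Helm, Kurinczuk and Moss \cite{DHKM}. They are therefore finitely presented, but this gives no list of relations and says nothing at $p$.

\smallskip
We replace the matrix calculations of \cite{Chi} by a study of the Weyl-chamber-valued distance in the building. Whether a path of two segments is geodesic for this distance can be read off from a single root at the middle point, and so a failure is already seen by two generators.
The geometry of such paths is known (see \cite{Par,KLP,KL}), and we prove the little that we need.
The product rule for geodesic pairs extends the classical rule for dominant elements \cite[4.1.5]{Cas}, and rests on an inclusion of subgroups of the kind used by Schneider and Stuhler \cite[I.3]{SS}.
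The division into braid and quadratic relations is modelled on \cite{IM,GH}, and the construction of a linear section in paragraph \ref{parpres} follows \cite{Chi}.
For a general group our coefficients are given by the counting formula (\ref{eqc}); we evaluate it only for $GL_m(D)$ and in one example. We make no claim of minimality at non-special points.

\smallskip
Section 1 recalls two facts on products of double cosets.
Section 2 contains the general presentation.
Section 3 deals with special points and minimality, and section 4 with $GL_m(D)$.

\subsection*{Notations}
We write $\N=\{0,1,2,\dots\}$, we write $|Y|$ for the cardinality of a finite set $Y$ and $\mathbb I_n$ for the identity matrix of size $n$. Algebras are associative and unitary. The valuation of $F$ has value group $\Z$.

\section{Products of double cosets}
Let $\gG$ be a locally profinite group and $\gH$ a compact open subgroup; a general reference is \cite{Krieg}.
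The algebra $\He(\gG,\gH)$ consists of the compactly supported $\gH$-bi-invariant functions $\gG\to\Z$, with product
\begin{equation}\label{eqconv}
(\phi\psi)(g)=\sum_{\gamma\in\gG/\gH}\phi(\gamma)\psi(\gamma^{-1}g).
\end{equation}
The characteristic functions $f_g$ of the double cosets $\gH g\gH$ form a basis. We put $\deg g=|\gH g\gH/\gH|$ and we write $f_gf_h=\sum_\xi c(g,h,\xi)f_\xi$, where $\xi$ runs through $\gH\bs\gG/\gH$.

\begin{lemma}\label{lemc}
We have
\begin{equation}\label{eqc}
c(g,h,\xi)=\frac{\deg g}{\deg\xi}\,\Big|\big\{\eta\in\gH/(\gH\cap h\gH h^{-1})\ \big|\ g\eta h\in\gH\xi\gH\big\}\Big|.
\end{equation}
Equivalently, for the Haar measure of total mass $1$ on $\gH$,
\begin{equation}\label{eqint}
f_gf_h=\deg g\,\deg h\int_{\gH}\frac{f_{g\eta h}}{\deg(g\eta h)}\,d\eta.
\end{equation}
\end{lemma}

\begin{proof}
Choose representatives $\gamma\in\gH g$ of $\gH g\gH/\gH$ and representatives $\eta h$ of $\gH h\gH/\gH$. Then $f_gf_h$ is the sum of the characteristic functions of the cosets $\gamma\eta h\gH$.
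Exactly $c(g,h,\xi)\deg\xi$ of these cosets lie in $\gH\xi\gH$, and every $\gamma$ contributes as many as $g$ does.
\end{proof}

In particular the support of $f_gf_h$ is $\gH g\gH h\gH$, and $f_gf_h=f_{gh}$ if $g$ or $h$ normalizes $\gH$.

\begin{lemma}\label{lemdiv}
Let $\mathtt P\supset\gH$ be a compact subgroup. If $f_g$ is right $\mathtt P$-invariant and $f_h$ is left $\mathtt P$-invariant, then $[\mathtt P:\gH]$ divides every $c(g,h,\xi)$.
\end{lemma}

\begin{proof}
The summand in (\ref{eqconv}) depends only on $\gamma\mathtt P$.
\end{proof}

\section{The algebra $\He(G,J)$}
We return to the group $G$ of the introduction. The depth $r$ is either a positive real number or a symbol $e+$ with $e\geq0$.

\subsection{The building}
Let $X$ be the reduced building and let $A$ be the apartment of a maximal split torus, chosen so that $x\in A$. Let $Z$ and $N$ be the centralizer and the normalizer of this torus in $G$, and let $V$ be the vector space of $A$.
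We denote by $\Phi\subset V^*$ the relative root system, by $\Phi^+$ a set of positive roots, by $\Sigma$ its simple roots, by $V^+$ the closed dominant chamber and by $U^\pm$ the unipotent subgroups attached to $\pm\Phi^+$.
The group $N$ acts on $A$ by affine maps whose linear parts form the Weyl group $W$. The group $Z$ acts by translations, which form a lattice $\Lambda$ in $V$; this lattice meets every edge of $V^+$ non-trivially.

For $E\subset X$ we write $G_E$, $N_E$, $U_E^\pm$ for pointwise stabilizers, and we put $J(y)=G_{y,r}$ for $y\in X$. Thus $K=G_x$ and $J=J(x)$.
We use the following facts, from \cite[7.1.8, 7.4]{BT} for the first two and from \cite{MP}, \cite[ch.~13]{KP} for the third.
\begin{enumerate}[(B1)]
\item Any two alcoves lie in an apartment $gA$. Every $g\in G$ agrees on $A\cap g^{-1}A$ with an element of $N$. There is a retraction $X\to A$ which agrees on each closed alcove with an element of $G$.
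\item For every choice of $\Phi^+$ and every non-empty bounded $E\subset A$ we have $G_E=U_E^+U_E^-N_E$. For $y\in A$ the group $U_y^\pm$ fixes $y\pm V^+$ pointwise.
\item $J(y)$ is a compact open pro-$p$-subgroup of $G_y$ and $gJ(y)g^{-1}=J(gy)$. For $y\in A$ we have $J(y)=J^-(y)J^0J^+(y)$, where $J^\pm(y)=J(y)\cap U^\pm$ and $J^0=J(y)\cap Z$ does not depend on $y$. If $y,z\in A$ and $z-y\in V^+$, then $J^+(y)\subset J^+(z)$ and $J^-(y)\supset J^-(z)$.
\end{enumerate}

For $y,z\in X$ there is $g\in G$ with $gy,gz\in A$ and $gz-gy\in V^+$. By (B1) the vector $\delta(y,z)=gz-gy$ does not depend on $g$.
Let $\rho$ be the sum of the positive roots and put $\ell(y,z)=\rho(\delta(y,z))$. For $y,z\in A$ we have
\[\ell(y,z)=\sum_{\alpha\in\Phi^+}|\alpha(z-y)|.\]
The function $\ell$ satisfies the triangle inequality on $X$. Indeed, given a triple $(y,o,z)$ we may suppose $y,z\in A$. We cut $[y,o]$ and $[o,z]$ into pieces contained in closed alcoves, retract onto $A$, and use the triangle inequality in $A$.

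\begin{defin}
A triple $(y,o,z)$ of points of $X$ is \emph{straight} if there is $g\in G$ such that $gy,go,gz\in A$ and both $go-gy$ and $gz-go$ lie in $V^+$.
\end{defin}

For a straight triple we have $\delta(y,z)=\delta(y,o)+\delta(o,z)$.

\begin{lemma}\label{lemunique}
If $(y,o,z)$ is straight, then $o$ is determined by $y$, $z$ and $v=\delta(y,o)$.
\end{lemma}

\begin{proof}
We may suppose $y,z\in A$ and $z-y\in V^+$, and we prove $o=y+v$.
An element of $W$ fixing $z-y$ is a product of simple reflections fixing $z-y$. These also fix $v$, because $v$ and $z-y-v$ are dominant.

Take $g$ as in the definition and $\nu\in N$ agreeing with $g$ on $y$ and $z$. The linear part of $\nu$ sends the dominant vector $z-y$ to a dominant vector, so it fixes $z-y$, hence $v$. Thus $\nu(y+v)=gy+v=go$, and $o=g^{-1}\nu(y+v)$.
By (B2) we have $g^{-1}\nu\in U_y^+U_z^-N_{\{y,z\}}$, and each of the three factors fixes $y+v$.
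\end{proof}

\begin{lemma}\label{lemstraight}
A triple $(y,o,z)$ is straight if and only if $\ell(y,z)=\ell(y,o)+\ell(o,z)$. Suppose that it is not straight.
\begin{enumerate}[$(a)$]
\item If $\delta(y,o)=v_1+\dots+v_l$ with all $v_i\in V^+$, there are an index $i$ and a point $y_i$ such that $(y,y_i,o)$ is straight, $\delta(y_i,o)=v_i$ and $(y_i,o,z)$ is not straight.
\item After moving the triple by an element of $G$, there are $y'\in[o,y]$, $z'\in[o,z]$ and $\alpha\in\Phi$ such that $o,y',z'\in A$, $\alpha(y'-o)>0$ and $\alpha(z'-o)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=\delta(y,o)$ and $v'=\delta(o,z)$. Choose $g_1,g_2\in G$ and $o_1,o_2\in A$ with $g_1o_1=g_2o_2=o$, $y=g_1(o_1-v)$ and $z=g_2(o_2+v')$. For $s,t\in V^+$ put $y(s)=g_1(o_1-s)$ and $z(t)=g_2(o_2+t)$.
No root hyperplane meets the interior of $V^+$, so the points $y(s)$ with $s$ small lie in a single closed alcove, and so do the points $z(t)$ with $t$ small.
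Moving everything by an element of $G$, we may suppose that both alcoves lie in $A$. By (B1) there are then $w_1,w_2\in W$ and $k_1,k_2\in G$ such that
\[y(s)=k_1(o-w_1s),\qquad z(t)=k_2(o+w_2t)\qquad(s,t\in V^+),\]
and such that $k_1$ fixes $o-w_1s$ for small $s$ and $k_2$ fixes $o+w_2t$ for small $t$.
We claim that, for $s,t\in V^+$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(y(s),o,z(t))$ is straight;
\item $\ell(y(s),z(t))=\rho(s)+\rho(t)$;
\item no root $\alpha$ satisfies $\alpha(w_1s)<0<\alpha(w_2t)$.
\end{enumerate}
Clearly (i) implies (ii). If (iii) fails, then for small $\varepsilon>0$ we have
\[\ell(y(\varepsilon s),z(\varepsilon t))=\varepsilon\sum_{\alpha\in\Phi^+}|\alpha(w_1s+w_2t)|<\varepsilon\big(\rho(s)+\rho(t)\big),\]
and (ii) fails by the triangle inequality.

Now assume (iii). A closed Weyl chamber $C$ containing $w_1s+w_2t$ then contains $w_1s$ and $w_2t$. We use (B2) for the positive roots defined by $C$.
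The element $k_1$ fixes a segment $E=[o,o-\varepsilon w_1s]$, and both $U_E^-$ and $N_E$ fix $o-w_1s$. Hence $y(s)=u^+(o-w_1s)$ with $u^+\in U_o^+$.
Since $u^+$ fixes $o+C$, the element $(u^+)^{-1}k_2$ fixes a segment $[o,o+\varepsilon w_2t]$. The same argument with the signs exchanged gives $(u^+)^{-1}z(t)=u^-(o+w_2t)$ with $u^-\in U_o^-$.
As $u^-$ fixes $o-C$, our triple is the image under $u^+u^-$ of $(o-w_1s,\,o,\,o+w_2t)$. The latter is straight, since an element of $N$ carries $C$ to $V^+$. This proves the claim.

The case $(s,t)=(v,v')$ is the first assertion. If the triple is not straight, choose $\alpha$ with $\alpha(w_1v)<0<\alpha(w_2v')$. Then $\alpha(w_1v_i)<0$ for some $i$, and $y_i=y(v_i)$ satisfies $(a)$. The points $y'=y(\varepsilon v)$ and $z'=z(\varepsilon v')$ satisfy $(b)$.
\end{proof}

\begin{lemma}\label{lemgroups}
If $(y,o,z)$ is straight, then $J(o)\subset J(y)J(z)$ and $J(y)J(o)\cap J(z)J(o)=J(o)$.
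\end{lemma}

\begin{proof}
We may suppose that the points lie in $A$ and that $o-y,z-o\in V^+$. By (B3) we have $J^-(o)J^0\subset J(y)$ and $J^+(o)\subset J(z)$, whence the inclusion.
By (B3) again, $J(y)J(o)=J^-(y)J(o)$ and $J(z)J(o)=J^+(z)J(o)$.
If $u^-\in U^-$ lies in $U^+J(o)=U^+J^0J^-(o)$, then $u^-\in J^-(o)$, because the product map $U^+\times Z\times U^-\to G$ is injective. This gives the equality.
\end{proof}

\subsection{Generators}
For $g\in G$ put $\delta(g)=\delta(x,gx)$ and $\ell(g)=\ell(x,gx)$. These depend only on $KgK$, they vanish exactly on $K$, and $\ell(gh)\leq\ell(g)+\ell(h)$.
A \emph{word} is a non-empty sequence $(g_1,\dots,g_l)$ in $G$. Its \emph{weight} is $\sum\ell(g_i)$, and it is \emph{reduced} if its weight equals $\ell(g_1\cdots g_l)$.
By the triangle inequality, a block of consecutive letters of a reduced word is reduced, and replacing it by another reduced word with the same product leaves the whole word reduced.
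By lemma \ref{lemstraight}, a pair $(g,h)$ is reduced if and only if $(x,gx,ghx)$ is straight. Hence $\delta(g_1\cdots g_l)=\sum\delta(g_i)$ for every reduced word.

\begin{prop}\label{propbraid}
If $(g,h)$ is reduced, then $f_gf_h=f_{gh}$.
\end{prop}

\begin{proof}
Apply lemma \ref{lemgroups} to $(x,o,z)=(x,gx,ghx)$. The support of $f_gf_h$ is $J\,J(o)\,ghJ$, which is contained in $J\,J(z)\,ghJ=JghJ$.
The value at $gh$ is the number of cosets $\gamma J$ contained in
\[JgJ\cap ghJh^{-1}J=\big(J(x)J(o)\cap J(z)J(o)\big)g=J(o)g=gJ,\]
which is $1$.
\end{proof}

\begin{lemma}\label{lemfact}
Let $g\in G$ and $\delta(g)=v_1+\dots+v_l$ with $v_i\in V^+$.
\begin{enumerate}[$(a)$]
\item If all the $v_i$, with at most one exception, lie in $\Lambda$, then $g$ is the product of a reduced word $(g_1,\dots,g_l)$ with $\delta(g_i)=v_i$.
\item If $(g_1,\dots,g_l)$ is a reduced word with product $g$ and $\delta(g_i)=v_i$, any other such word has the form $(g_1k_1,\ k_1^{-1}g_2k_2,\ \dots,\ k_{l-1}^{-1}g_l)$ with $k_i\in K$.
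\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma\in G$ with $\gamma x,\gamma gx\in A$ and $\gamma gx-\gamma x=\delta(g)$.
Under the hypothesis of $(a)$, each point $\gamma x+v_1+\dots+v_i$ is a translate by $\Lambda$ of $\gamma x$ or of $\gamma gx$. It can therefore be written $\gamma h_ix$, with $h_0=1$ and $h_l=g$, and we take $g_i=h_{i-1}^{-1}h_i$.
For $(b)$, the triple $(x,g_1\cdots g_ix,gx)$ is straight, so its middle point is determined by lemma \ref{lemunique}.
\end{proof}

\begin{defin}
A bounded subset $B\subset V^+$ containing $0$ is \emph{admissible} if every element of $\delta(G)$ is a sum of elements of $B$ which all lie in $\Lambda$, with at most one exception. We then put $\Omega=\{g\in G\mid\delta(g)\in B\}$.
\end{defin}

Admissible sets always exist. For $\alpha\in\Sigma$ let $\omega_\alpha$ be the shortest non-zero vector of $\Lambda$ on the edge of $V^+$ where the other simple roots vanish. Then
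\begin{equation}\label{eqbox}
B=\{\omega_\alpha\mid\alpha\in\Sigma\}\cup B_0,\qquad B_0=\Big\{\sum_{\alpha\in\Sigma}c_\alpha\omega_\alpha\ \Big|\ 0\leq c_\alpha<1\Big\}
\end{equation}
is admissible. From now on $B$ is any admissible set.

\begin{prop}\label{propgen}
The set $K\bs\Omega/K$ is finite, every element of $G$ is the product of a reduced word in $\Omega$, and the $f_g$ with $g\in\Omega$ generate $\He(G,J)$.
\end{prop}

\begin{proof}
By (B1) we have $G=KNK$. The set $Nx$ is a finite union of orbits of $\Lambda$ and $B$ is bounded, which gives the first assertion. The others follow from lemma \ref{lemfact}$(a)$ and proposition \ref{propbraid}.
\end{proof}

\subsection{Relations}
We turn to the pairs which are not reduced. Their product lowers the weight, and they can be detected on generators.

\begin{prop}\label{proplower}
If $(g,h)$ is not reduced and $c(g,h,\xi)\neq0$, then $\ell(\xi)<\ell(g)+\ell(h)$.
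\end{prop}

\begin{proof}
We may take $\xi=g\eta h$ with $\eta\in J$. If the inequality fails, $(g\eta,h)$ is reduced and $f_gf_h=f_{g\eta}f_h=f_\xi$ by proposition \ref{propbraid}. Then $gh\in J\xi J$, so $\ell(gh)=\ell(\xi)=\ell(g)+\ell(h)$, a contradiction.
\end{proof}

\begin{prop}\label{proplocal}
If $(g,h)$ is not reduced, then $g=g'g''$ with $g''\in\Omega$, where $(g',g'')$ is reduced and $(g'',h)$ is not.
\end{prop}

\begin{proof}
Write $\delta(g)=v_1+\dots+v_l$ with $v_i\in B$, at most one of them being outside $\Lambda$. Apply lemma \ref{lemstraight}$(a)$ to $(x,gx,ghx)$ and let $y_i$ be the resulting point.
One of the vectors $\delta(y_i,gx)=v_i$ and $\delta(x,y_i)=\delta(g)-v_i$ lies in $\Lambda$. Hence $y_i=g'x$ for some $g'\in G$, and $g''=g'^{-1}g$ has the required properties.
\end{proof}

\begin{rmk}
If $J$ fixes $hx$, then $h^{-1}Jh\subset K$ and (\ref{eqc}) becomes
\[f_gf_h=\frac{\deg g}{\deg gh}\,f_{gh}\sum_{u\in h^{-1}Jh/(h^{-1}Jh\cap J)}f_u,\]
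which has the shape of relation 9 of \cite{Chi}. As $\Omega x$ is finite, this applies to all $h\in\Omega$ once $r$ is large.
\end{rmk}

\subsection{Presentation by generators and relations}\label{parpres}

\begin{defin}\label{defA}
Let $\mathscr A$ be the $\Z$-algebra with generators $\f_g$, for $g\in\Omega$, and the following relations.
\begin{enumerate}[1.]
\item $\f_\eta=1$ for $\eta\in J$, and $\f_k\f_g=\f_{kg}$, $\f_g\f_k=\f_{gk}$ for $k\in K$ and $g\in\Omega$.
\item (Braid relations.) For a reduced word $(g_1,\dots,g_l)$ in $\Omega$, the element $\f_{g_1}\cdots\f_{g_l}$ depends only on the product $g=g_1\cdots g_l$. We denote it by $[g]$; by 1 it depends only on $JgJ$.
\item (Quadratic relations.) $\f_g\f_h=\sum_\xi c(g,h,\xi)[\xi]$ for every non-reduced pair $(g,h)$ in $\Omega$, where $c(g,h,\xi)$ is given by (\ref{eqc}).
\end{enumerate}
\end{defin}

By proposition \ref{propbraid} there is an algebra homomorphism $\vartheta:\mathscr A\to\He(G,J)$ with $\vartheta(\f_g)=f_g$, and $\vartheta([g])=f_g$ for all $g\in G$.
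Thus the $\Z$-linear map $\vartheta':\He(G,J)\to\mathscr A$ defined by $\vartheta'(f_g)=[g]$ satisfies $\vartheta\vartheta'=\mathrm{id}$.

\begin{prop}
The map $\vartheta'$ is surjective.
\end{prop}

\begin{proof}
We show that $\f_{g_1}\cdots\f_{g_l}$ lies in the image of $\vartheta'$ for every word in $\Omega$. Since $\ell(\Omega)$ is finite, only finitely many weights lie below a given bound, and we may argue by induction on the weight.

If the word is reduced, the element is $[g_1\cdots g_l]$. Otherwise let $i<l$ be maximal such that $(g_1,\dots,g_i)$ is reduced, and put $g=g_1\cdots g_i$ and $h=g_{i+1}$. The pair $(g,h)$ is not reduced, so we can write $g=g'g''$ as in proposition \ref{proplocal}. Relations 2 and 3 give
\[\f_{g_1}\cdots\f_{g_l}=[g']\,\f_{g''}\f_h\,\f_{g_{i+2}}\cdots\f_{g_l}=\sum_\xi c(g'',h,\xi)\,[g']\,[\xi]\,\f_{g_{i+2}}\cdots\f_{g_l}.\]
By proposition \ref{proplower}, $\ell(g')+\ell(\xi)<\ell(g)+\ell(h)$ for each non-zero term. These terms therefore come from words of smaller weight.
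\end{proof}

\begin{corol}\label{coriso}
The map $\vartheta:\mathscr A\to\He(G,J)$ is an isomorphism of algebras.
\end{corol}

\begin{proof}
The map $\vartheta'$ is surjective and $\vartheta\vartheta'=\mathrm{id}$, so $\vartheta'$ is bijective with inverse $\vartheta$.
\end{proof}

It remains to cut down the braid relations. Take for $B$ the set (\ref{eqbox}) and fix a total order on $\Sigma$.
Call $g\in\Omega$ \emph{long} if $\delta(g)$ is one of the $\omega_\alpha$ and \emph{short} if $\delta(g)\in B_0$. A reduced word is \emph{standard} if it consists of long letters, with their indices $\alpha$ in non-decreasing order, followed by one short letter.
By lemma \ref{lemfact}, every $g\in G$ is the product of a standard word, and relation 1 alone implies that the corresponding product of generators depends only on $g$. We use it as the definition of $[g]$. Then $[kgk']=\f_k[g]\f_{k'}$ for $k,k'\in K$, again by relation 1 alone.

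\begin{teor}\label{thmfinite}
For all $G$, $x$ and $r$, the algebra $\He(G,J)$ is presented by the generators $\f_g$ with $g\in\Omega$, relation 1 of definition \ref{defA} and the relations
\begin{equation}\label{eqpairs}
\f_g\f_h=\sum_\xi c(g,h,\xi)[\xi]\qquad(g,h\in\Omega).
\end{equation}
This presentation reduces to a finite one. In particular $\He(G,J)$ is a finitely presented $\Z$-algebra.
\end{teor}

\begin{proof}
By corollary \ref{coriso} it suffices, for the first assertion, to deduce relation 2.
For a reduced pair, (\ref{eqpairs}) reads $\f_g\f_h=[gh]$. So two consecutive letters of a reduced word may be replaced by a standard word with the same product.
Given a reduced word in $\Omega$, put the short letter $1$ in front of it. Replace this letter and the next one by a standard word, then do the same with the new short letter and the next one, and so on. We reach a word made of long letters followed by one short letter.
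Two consecutive long letters in the wrong order can be replaced by two long letters in the right order and an element of $K$, which is absorbed by relation 1. After finitely many such exchanges the word is standard. This proves relation 2.

For finiteness, recall that $K$ is open, contains the centre of $G$ and is compact modulo this centre. So $\Gamma=K/J$ has a finitely generated central subgroup of finite index. Hence $\Gamma$ is finitely presented and every subgroup of $\Gamma\times\Gamma$ is finitely generated.
Let $\nu_1,\dots,\nu_s$ represent the $K$-double cosets in $\Omega\setminus K$ and put $K_i=K\cap\nu_iK\nu_i^{-1}$.
The algebra defined by relation 1 is obtained from $\Z[\Gamma]$ by adjoining the $\f_{\nu_i}$, subject to
\begin{equation}\label{eqlinear}
\f_k\f_{\nu_i}=\f_{\nu_i}\f_{\nu_i^{-1}k\nu_i}\qquad(k\in K_i);
\end{equation}
indeed these relations say exactly that $\f_{k\nu_ik'}=\f_k\f_{\nu_i}\f_{k'}$ is well defined.
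It is enough to impose (\ref{eqlinear}) for finitely many $k$, chosen so that the pairs $(k,\nu_i^{-1}k\nu_i)$ generate the image of $K_i$ in $\Gamma\times\Gamma$.
Finally, replacing $(g,h)$ by $(k_1gk_2,k_2^{-1}hk_3)$ with $k_1,k_2,k_3\in K$ multiplies both sides of (\ref{eqpairs}) by $\f_{k_1}$ on the left and by $\f_{k_3}$ on the right. So we need only the pairs $(\nu_i,k\nu_j)$ with $k$ in the finite set $K/K_j$.
\end{proof}

\section{Special points}
In this section $x$ is a special point. Then $N_x$ maps onto $W$ and $Nx=x+\Lambda$. So $\delta$ identifies $K\bs G/K$ with the monoid $\Lambda^+=\Lambda\cap V^+$.

\subsection{A smaller presentation}
Let $\lambda_1,\dots,\lambda_s$ be the non-zero elements of $\Lambda^+$ which are not a sum of two non-zero ones. They are finite in number and generate $\Lambda^+$, so $B=\{0,\lambda_1,\dots,\lambda_s\}$ is admissible.
Choose $\tau_i\in Z$ acting by the translation $\lambda_i$ and put
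\[K_i^+=K\cap\tau_iK\tau_i^{-1},\qquad K_i^-=K\cap\tau_i^{-1}K\tau_i.\]
Let $\mathfrak a$ be the kernel of the map $\Fp[X_1,\dots,X_s]\to\Fp[\Lambda^+]$ sending $X_i$ to $\lambda_i$, and let $\mathfrak m=(X_1,\dots,X_s)$. The ideal $\mathfrak a$ is graded by $\Lambda^+$ and is spanned by differences of monomials. We fix a set $\mathcal R$ of such differences which gives a basis of $\mathfrak a/\mathfrak m\mathfrak a$.
By the graded Nakayama lemma $\mathcal R$ generates $\mathfrak a$, so it presents the commutative monoid $\Lambda^+$. It is empty when $\Lambda^+$ is free, for example when $G$ is split and adjoint.

\begin{teor}\label{thmspecial}
The algebra $\He(G,J)$ is presented by generators $\f_k$, for $k\in K$, and $\bt_1,\dots,\bt_s$, mapping to $f_k$ and $f_{\tau_i}$, with the following relations.
\begin{enumerate}[\rm(S1)]
\item $\f_\eta=1$ for $\eta\in J$, $\f_k\f_{k'}=\f_{kk'}$ for $k,k'\in K$, and $\f_k\bt_i=\bt_i\f_{\tau_i^{-1}k\tau_i}$ for $k\in K_i^+$.
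\item $\bt_{i_1}\cdots\bt_{i_a}=\bt_{j_1}\cdots\bt_{j_b}\f_z$, where $z=(\tau_{j_1}\cdots\tau_{j_b})^{-1}\tau_{i_1}\cdots\tau_{i_a}\in K$. There is one such relation for each formal commutator $X_iX_j-X_jX_i$ with $i<j$, and one for each element $X_{i_1}\cdots X_{i_a}-X_{j_1}\cdots X_{j_b}$ of $\mathcal R$.
\item $\bt_i\f_k\bt_j=\sum_\xi c(\tau_i,k\tau_j,\xi)[\xi]$, for all $i,j$ and for one element $k$ in each non-trivial double coset of $K_i^-\bs K/JK_j^+$. Here $[\xi]=\f_{k_1}\bt_{i_1}\cdots\bt_{i_l}\f_{k_2}$ for any decomposition $\xi=k_1\tau_{i_1}\cdots\tau_{i_l}k_2$ with $k_1,k_2\in K$.
\end{enumerate}
\end{teor}

\begin{proof}
These relations hold in $\He(G,J)$ by proposition \ref{propbraid}, and we show that they imply those of definition \ref{defA}.
As in (\ref{eqlinear}), (S1) amounts to relation 1, with $\f_{k\tau_ik'}=\f_k\bt_i\f_{k'}$.

Consider a reduced word with $\delta(g_1)=\lambda_{i_1},\dots,\delta(g_a)=\lambda_{i_a}$. Its product can be written $k\tau_{i_1}\cdots\tau_{i_a}k'$ with $k,k'\in K$, and lemma \ref{lemfact}$(b)$ gives
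\[\f_{g_1}\cdots\f_{g_a}=\f_k\bt_{i_1}\cdots\bt_{i_a}\f_{k'}.\]
So a relation (S2) allows us to replace a block of letters with indices $(i_1,\dots,i_a)$ by a reduced word with the same product and indices $(j_1,\dots,j_b)$, and conversely.
Any two sequences of indices with the same sum in $\Lambda^+$ are linked by such replacements. Together with lemma \ref{lemfact}$(b)$, this proves relation 2.

If $k\in K_i^-K_j^+$, then $\tau_ik\tau_j\in K\tau_i\tau_jK$, so $(\tau_i,k\tau_j)$ is reduced. By proposition \ref{proplower} the same is true for $k\in K_i^-JK_j^+$.
Up to the action of $K$ described at the end of the proof of theorem \ref{thmfinite}, every non-reduced pair in $\Omega$ is thus of the form $(\tau_i,k\tau_j)$ with $k$ in a non-trivial double coset. Changing $k$ within its double coset only multiplies both sides of the relation by units. Hence (S3) gives relation 3.
\end{proof}

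\begin{rmk}\label{rmkreduced}
Conversely, if $(\tau_i,k\tau_j)$ is reduced then $k\in K_i^-K_j^+$. Indeed $\tau_ik\tau_j=k_1\tau_i\tau_jk_2$ with $k_1,k_2\in K$, and lemma \ref{lemfact}$(b)$ gives $k_1\in K_i^+$; then $k\in(\tau_i^{-1}k_1\tau_i)K_j^+$. So all the pairs occurring in (S3) are non-reduced.
\end{rmk}

\begin{rmk}
Let $r=0+$ and let $W_i$ be the stabilizer of $\lambda_i$ in $W$. By the Bruhat decomposition of the reductive quotient at $x$, the relations (S3) are indexed by the non-trivial classes of the sets $W_i\bs W/W_j$.
\end{rmk}

\begin{ex}
Let $G=SL_2(F)$, $K=SL_2(\ent_F)$ and $r=0+$. Let $\varpi$ be a uniformizer, $\wp$ the maximal ideal and $q=|\ent_F/\wp|$. Put $\tau=\mathrm{diag}(\varpi^{-1},\varpi)$, $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.
There is no relation (S2) and one relation (S3). For $g=\tau$ and $h=w\tau$, the elements $g\eta h$ in (\ref{eqc}) are the $u(b)w$ with $b\in\wp^{-1}/\wp$. If $b\notin\ent_F$, then $u(b)w\in J\,\mathrm{diag}(-b,-b^{-1})J$. Since $\deg\tau=q^2$, the relation is
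\[\bt\f_w\bt=q\,\bt\sum_{c\in(\ent_F/\wp)^\times}\f_{\mathrm{diag}(c,c^{-1})}+q^2\sum_{b\in\ent_F/\wp}\f_{u(b)w}.\]
\end{ex}

\subsection{Minimality}
Let $U_\alpha$ be the root subgroup of $\alpha\in\Phi$. In this paragraph we suppose that
\begin{equation}\label{eqstar}
r=e+\quad\text{and}\quad U_\alpha\cap G_{x,e}\not\subset J\ \text{ for every non-divisible root }\alpha.
\end{equation}
For $e=0$ this holds because $x$ is special. It then holds for every $e\in\N$, because the set of affine roots is stable under adding integers.

\begin{prop}\label{propmodp}
If $(g,h)$ is not reduced, then $f_gf_h\in p\,\He(G,J)$.
\end{prop}

\begin{proof}
The triple $(y,x,z)=(g^{-1}x,x,hx)$ is not straight, and we apply lemma \ref{lemstraight}$(b)$ to it. Since $Gx\cap A=x+\Lambda$, we can compose with an element of $Z$ and assume that the triple is moved by some $k\in K$. Replacing $(g,h)$ by $(gk^{-1},kh)$ does not change $f_gf_h$, so we may take $k=1$.
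We obtain $y'\in[x,y]\cap A$, $z'\in[x,z]\cap A$ and a non-divisible root $\alpha$ with $\alpha(y'-x)>0$ and $\alpha(z'-x)>0$.

By the definition of the filtrations, the group $U=U_\alpha\cap G_{x,e}$ lies in $J(y')\cap J(z')$. The triples $(y,y',x)$ and $(x,z',z)$ are straight, so lemma \ref{lemgroups} gives $U\subset(g^{-1}Jg)J$ and $U\subset J(hJh^{-1})$.
As $U\subset K$ normalizes $J$, it follows that $f_g$ is right invariant and $f_h$ is left invariant under the pro-$p$-group $UJ$. By (\ref{eqstar}) this group is larger than $J$, and lemma \ref{lemdiv} applies.
\end{proof}

Thus in $\He(G,J)\otimes\Fp$ the product $f_gf_h$ is $f_{gh}$ if $(g,h)$ is reduced and is $0$ otherwise.
Let $\mathscr T$ be the algebra defined by the generators of theorem \ref{thmspecial} and the relations (S1) alone.

\begin{teor}\label{thmmin}
Assume {\rm(\ref{eqstar})}.
\begin{enumerate}[$(a)$]
\item The algebra $\He(G,J)$ cannot be generated by $\Z[K/J]$ and fewer than $s$ further elements.
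\item Any set generating the kernel of $\mathscr T\to\He(G,J)$ as a two-sided ideal has at least as many elements as there are relations {\rm(S2)} and {\rm(S3)}.
\end{enumerate}
\end{teor}

\begin{proof}
Send $f_g$ to $1$ if $g\in K$, to $X_i$ if $\delta(g)=\lambda_i$, and to $0$ otherwise. By propositions \ref{propbraid} and \ref{propmodp} this is a surjective homomorphism $\He(G,J)\to\Fp[X_1,\dots,X_s]/\mathfrak m^2$. It maps $\Z[K/J]$ to $\Fp$, and its target needs $s$ generators. This proves $(a)$.

For $(b)$ it suffices to treat the kernel $\mathscr I$ of $\mathscr T\otimes\Fp\to\He(G,J)\otimes\Fp$, which is the image of the integral kernel.
The algebra $\mathscr T$ has as a basis the elements of the monoid presented by (S1). We call them monomials. Each has a well-defined sequence of indices $(i_1,\dots,i_l)$, and we call $l$ its length.
Modulo $p$, a monomial maps either to $0$, in which case we call it null, or to some $f_g$ with $\delta(g)=\lambda_{i_1}+\dots+\lambda_{i_l}$.
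So $\mathscr I$ is spanned by the null monomials and by the differences of two distinct monomials with the same non-zero image. All the monomials involved have length at least $2$, because the $\lambda_i$ are indecomposable and $\f_g$ depends only on $JgJ$ for $g\in\Omega$.

We define two linear maps on $\mathscr T\otimes\Fp$. The map $\pi_1$ takes values in the vector space with basis the triples $(i,j,C)$, where $C\in K_i^-\bs K/JK_j^+$. It kills the monomials of length other than $2$, and it sends $\f_{k_1}\bt_i\f_k\bt_j\f_{k_2}$ to $(i,j,K_i^-kJK_j^+)$; this is compatible with (S1).
The map $\pi_2$ kills the null monomials and sends the others to $X_{i_1}\cdots X_{i_l}$.

Both maps are invariant under left and right multiplication by the $\f_k$. From the description of $\mathscr I$ we get $\pi_2(\mathscr I)\subset\mathfrak a$ and $\pi_1(\bt_i\mathscr I+\mathscr I\bt_i)=0$. We also get $\pi_2(\bt_i\mathscr I+\mathscr I\bt_i)\subset\mathfrak m\mathfrak a$, since two monomials with the same image are both null or both non-null after multiplication by $\bt_i$.
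Hence the image of $\mathscr I$ under $\pi=(\pi_1,\ \pi_2\bmod\mathfrak m\mathfrak a)$ is spanned by the images of any set of generators of this ideal.

It remains to see that the relations (S2) and (S3) have linearly independent images under $\pi$. By remark \ref{rmkreduced} and proposition \ref{propmodp}, a relation (S3) reduces modulo $p$ to the null monomial $\bt_i\f_k\bt_j$.
So $\pi_2$ kills the relations (S3) and the commutators, and it sends the remaining relations to the basis $\mathcal R$ of $\mathfrak a/\mathfrak m\mathfrak a$.
The map $\pi_1$ sends the relations (S3) to distinct triples $(i,j,C)$ with $C$ non-trivial. It sends the commutators to the differences $(i,j,K_i^-JK_j^+)-(j,i,K_j^-JK_i^+)$ with $i<j$. These elements are linearly independent.
\end{proof}

\section{Inner forms of general linear groups}
Let $D$ be a central division algebra of reduced degree $d$ over $F$, with ring of integers $\ent$, uniformizer $\varpi$ and maximal ideal $\wp$, and put $q=|\ent/\wp|$.
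Let $G=GL_m(D)$, $K^0=GL_m(\ent)$ and $J=K^n=\mathbb I_m+M_m(\wp^n)$ with $n\geq1$. If $x$ is the vertex fixed by $K^0$, then $J=G_{x,e+}$ with $e=(n-1)/d$ (see \cite{BL}), and (\ref{eqstar}) holds.
As in \cite{Chi} we put $\tau_i=\mathrm{diag}(\mathbb I_i,\varpi\mathbb I_{m-i})$ for $0\leq i\leq m$. Then $K=\tau_0^\Z K^0$. If $U^+$ is the upper unipotent group, the translations by $\tau_1,\dots,\tau_{m-1}$ freely generate $\Lambda^+$.

Consider integers satisfying
\begin{equation}\label{eqindices}
0\leq a<i<b\leq m,\qquad a<j<b,\qquad a+b=i+j.
\end{equation}
They are determined by $a\geq0$, $i-a\geq1$ and $j-a\geq1$, whose sum is at most $m$. So there are $\binom{m+1}3$ choices.
Let $w=w_{aij}$ be the permutation which fixes every index outside $\{a+1,\dots,b\}$ and maps $\{a+1,\dots,j\}$ onto $\{i+1,\dots,b\}$ and $\{j+1,\dots,b\}$ onto $\{a+1,\dots,i\}$, preserving the order on each block. We identify it with its permutation matrix.
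Let $U_{aij}$ be the group of matrices $\mathbb I_m+Y$, where $Y$ has entries in $\wp^{n-1}$ and is supported in the rows $a+1,\dots,i$ and the columns $i+1,\dots,b$. The quotient $\bar U_{aij}=U_{aij}/(U_{aij}\cap J)$ has order $q^{(i-a)(j-a)}$.

\begin{prop}\label{propGL}
We have $\displaystyle f_{\tau_i}f_wf_{\tau_j}=q^{(i-a)(j-a)}f_{\tau_a}f_{\tau_b}\sum_{u\in\bar U_{aij}}f_{uw}$.
\end{prop}

\begin{proof}
The matrix $h=w\tau_jw^{-1}$ is diagonal. Its entry is $\varpi$ in the places $a+1,\dots,i$ and $b+1,\dots,m$, and is $1$ elsewhere. So $\tau_ih=\tau_a\tau_b$.

With respect to the blocks of sizes $i$ and $m-i$, every $\eta\in J$ is uniquely a product $\eta_1\eta_2\eta_3$ of elements of $J$ of the following kind: $\eta_1$ is block lower triangular, $\eta_2\in U_{aij}$, and $\eta_3$ is block upper unipotent with zero entries in the rectangle supporting $U_{aij}$. The Haar measure of $J$ is the product of the Haar measures of these three subgroups.
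We have $\tau_i\eta_1\tau_i^{-1}\in J$ and $h^{-1}\eta_3h\in J$, while $u=h^{-1}\eta_2h$ runs through $U_{aij}$. Hence $f_{\tau_i\eta h}=f_{\tau_a\tau_b}f_u$, and (\ref{eqint}) gives
\[f_{\tau_i}f_h=\frac{\deg\tau_i\,\deg\tau_j}{\deg(\tau_a\tau_b)}\cdot\frac1{|\bar U_{aij}|}\,f_{\tau_a\tau_b}\sum_{u\in\bar U_{aij}}f_u.\]
Now $\deg\tau_i=q^{i(m-i)}$ and $\deg(\tau_a\tau_b)=\deg\tau_a\deg\tau_b$. So the first fraction is $q^{a^2+b^2-i^2-j^2}=q^{2(i-a)(j-a)}$. Since $f_{\tau_a\tau_b}=f_{\tau_a}f_{\tau_b}$ and $f_hf_w=f_wf_{\tau_j}$, we conclude by multiplying by $f_w$ on the right.
\end{proof}

\begin{teor}\label{thmGL}
For every $n\geq1$, the algebra $\He(GL_m(D),K^n)$ is generated by the group algebra of $K^0/K^n$, with basis the $\f_k$, and by $\bt_0^{\pm1},\bt_1,\dots,\bt_{m-1}$. With $\bt_m=1$, defining relations are:
\begin{enumerate}[\rm1.]
\item $\f_k\bt_i=\bt_i\f_{\tau_i^{-1}k\tau_i}$ for $0\leq i<m$ and $k\in K^0\cap\tau_iK^0\tau_i^{-1}$, and $\bt_0\bt_i=\bt_i\bt_0$;
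\item $\bt_i\bt_j=\bt_j\bt_i$ for $1\leq i<j<m$;
\item $\displaystyle\bt_i\f_w\bt_j=q^{(i-a)(j-a)}\,\bt_a\bt_b\sum_{u\in\bar U_{aij}}\f_{uw}$ with $w=w_{aij}$, for all $a,i,j,b$ as in {\rm(\ref{eqindices})}.
\end{enumerate}
The $\binom{m-1}2+\binom{m+1}3$ relations in 2 and 3 cannot be replaced by any smaller set of relations.
\end{teor}

\begin{proof}
With $\bt_0=\f_{\tau_0}$, relations 1 and 2 are (S1) and (S2), because $\tau_0$ normalizes $K^0$, the $\tau_i$ commute and $\mathcal R$ is empty.
The group $K_j^+$ is generated by $\tau_0$ and the inverse image in $K^0$ of the upper parabolic subgroup of $GL_m(\ent/\wp)$ of type $(j,m-j)$. Likewise $K_i^-$ is generated by $\tau_0$ and the inverse image of the lower parabolic subgroup of type $(i,m-i)$.
By the Bruhat decomposition, the classes in $K_i^-\bs K/JK_j^+$ are represented by permutations $w$ and are classified by
\[a=\big|\{1,\dots,i\}\cap w\{1,\dots,j\}\big|,\qquad\max(0,i+j-m)\leq a\leq\min(i,j).\]
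The trivial class has $a=\min(i,j)$, and the others are represented by the $w_{aij}$. By proposition \ref{propGL}, relation 3 is (S3). We conclude by theorems \ref{thmspecial} and \ref{thmmin}.
\end{proof}

\begin{rmk}
Relation 9 of \cite{Chi} has one instance for each $1\leq i\leq m-1$ and each class of $W$ modulo the stabilizer of $\{1,\dots,i\}$. This makes $2^m-2$ instances, of which $m-1$ are trivial. For $n=1$, theorem \ref{thmGL} therefore uses the same generators and, when $m\geq4$, strictly fewer of these relations.
Direct products of groups over different fields, which are allowed in \cite{Chi}, are obtained by taking tensor products \cite[theorem 6.3]{Krieg}.
\end{rmk}

\end{document}
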